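\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Diffusive KPP Equations with Free Boundaries in Time Almost Periodic Environments: An Elementary Proof of the Spreading-Vanishing Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Li, Liang and Shen showed that a solution of a time almost periodic KPP equation with a Stefan boundary either vanishes in a bounded range, or spreads and approaches the unique positive almost periodic solution on the half line. We give a short proof under the same hypotheses, including the sharp threshold in the Stefan coefficient. Apart from the existence of a classical solution, it uses the maximum principle, standard fixed-domain estimates and integration by parts. Floquet bundles, skew-product semiflows, the part metric and long-time regularity estimates at the free boundary are not needed.

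\section{Introduction}

We are concerned with the free boundary problem
\begin{equation}\label{fb}
\begin{cases}
u_t=u_{xx}+uf(t,x,u), & t>0,\ 0<x<h(t),\\
u_x(t,0)=u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), & t>0,\\
h(0)=h_0,\quad u(0,x)=u_0(x), & 0\le x\le h_0,
\end{cases}
\end{equation}
where $\mu,h_0>0$ and
\begin{equation}\label{data}
u_0\in C^2([0,h_0]),\qquad u_0'(0)=u_0(h_0)=0,\qquad u_0>0\ \text{ on }[0,h_0).
\end{equation}
The growth rate $f$ is decreasing in $u$ and almost periodic in $t$. One thinks of $u$ as the density of an invading population with range $[0,h(t))$. If the invasion succeeds, the limiting state should solve
\begin{equation}\label{half}
u_t=u_{xx}+uf(t,x,u)\quad (x>0),\qquad u_x(t,0)=0.
\end{equation}

Du and Lin \cite{DuLin} introduced the model with a logistic reaction and discovered the spreading-vanishing dichotomy. Heterogeneous and periodic media were treated in \cite{DuGuo,DuGuoPeng,DuLiang,Wang}, among other works. The almost periodic case is due to Li, Liang and Shen \cite{LLS}. Their proof uses principal Floquet bundles \cite{MiSh}, the dynamics of a skew-product semiflow on each bounded interval, and the decay of the part metric as in \cite{KoSh}. It also uses compactness up to the free boundary as $t\to\infty$. Among later works, Berestycki, Nadin and Rossi \cite{BNR} characterize persistence in bounded domains for general time dependence, building on the Floquet theory of \cite{HPS}. Ye and Zhao \cite{YeZhao} relate vanishing to the dynamics of asymptotically periodic semiflows.

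Our aim is to prove the two main theorems of \cite{LLS} directly. Three observations do most of the work.

\medskip
\noindent$\bullet$ \emph{If $h_\infty=\lim_{t\to\infty}h(t)$ is finite, then for a suitable constant $k$,}
\[
\mu\int_0^{h(t)}u(t,x)\cosh kx\,dx\le\int_{h(t)}^{h_\infty}\cosh kx\,dx
\]
(Lemma \ref{mass}). As $t\to\infty$, this gives vanishing. At $t=0$, it gives spreading both for large $h_0$ and for large $\mu$.

\medskip
\noindent$\bullet$ \emph{Enlarging an interval turns growth of the sup norm into pointwise growth at a strictly larger rate} (Lemma \ref{gain}). This one comparison of heat kernels replaces the Floquet theory and yields uniform persistence.

\medskip
\noindent$\bullet$ \emph{Two solutions that are bounded away from zero on a large cylinder become close near its axis, with an explicit error} (Lemma \ref{contr}). Almost periodicity, uniqueness, stability and convergence in the spreading case all follow from this estimate.

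\medskip
Several ingredients are borrowed. The construction of the entire solution from constant data in the remote past, and the use of translated intervals to bound it below, come from \cite{LLS}. The unweighted mass identity and the scheme for defining the threshold appear in \cite{DuLin}. Testing against a positive weight is in the spirit of Kaplan \cite{Kaplan}. The subsolution in Lemma \ref{contr} is a differential form of the sublinearity argument behind the part metric. Lemma \ref{L1} is a version of the classical $L^1$ contraction for the Stefan problem, and the barrier used for uniqueness is of Keller--Osserman type. No result of \cite{LLS} is assumed.

Section 2 contains the hypotheses and the two theorems, and Section 3 the preliminary lemmas. The theorems are proved in Sections 4 and 5. Section 6 comments on the proof and on the problem with two fronts.

\section{Definitions, Assumptions, and Main Results}

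\subsection{Definitions and assumptions}

\begin{definition}[Almost periodic function]
A number $\tau$ is an $\epsilon$-period of $p\in C(\RR)$ if $\sup_t|p(t+\tau)-p(t)|\le\epsilon$. The function $p$ is almost periodic if its $\epsilon$-periods are relatively dense for every $\epsilon>0$. A function of $(t,x,u)$ is almost periodic in $t$ if it is so for each fixed $(x,u)$ and is uniformly continuous whenever $u$ is restricted to a bounded set. The hull $H(f)$ is the closure of the time translates of $f$ under convergence that is uniform for $t\in\RR$ and bounded $(x,u)$.
\end{definition}

We use the following basic facts \cite{Fink}. Almost periodic functions of $t$ are bounded and form a vector space. Finitely many of them have a relatively dense set of common $\epsilon$-periods. One that tends to $0$ as $t\to\infty$ is identically $0$.

\begin{definition}[Principal Lyapunov exponent]\label{lyap}
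Let $v$ solve $v_t=v_{xx}+b(t,x)v$ on $0<x<l$, with $v(0,\cdot)=1$. The number $\limsup_{t\to\infty}t^{-1}\ln\|v(t,\cdot)\|_\infty$ is denoted by $\lambda(b,l)$ if the boundary conditions are $v_x(t,0)=v(t,l)=0$, and by $\tilde\lambda(b,l)$ if they are $v(t,0)=v(t,l)=0$.
\end{definition}

In \cite{LLS} these exponents are defined by operator norms on fractional power spaces. The values are the same, as we check in Subsection 3.1. Put $a(t,x)=f(t,x,0)$. The hypotheses are those of \cite{LLS}.

\begin{itemize}
\item[\bf(H1)] $f\in C^1(\RR^3)$, and $Df$ is bounded whenever $u$ is restricted to a bounded set. Moreover, $\sup_{t,x\in\RR,\,u\ge M}f<0$ for some $M>0$, and $\kappa:=-\sup_{t,x\in\RR,\,u\ge0}f_u>0$.
\item[\bf(H2)] $f$ and $Df$ are almost periodic in $t$.
\item[\bf(H3)] For some $l^*>0$, one has $\lambda(a,l)>0$ whenever $l>l^*$.
\item[\bf(H4)] For some $y^*,L^*\ge0$, one has $\tilde\lambda(a(\cdot,\cdot+y),l)>0$ whenever $y\ge y^*$ and $l\ge L^*$.
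\item[\bf(H5)] Every sequence $g_n(t,x+y_n,u)$ with $g_n\in H(f)$ and $y_n\in\RR$ has a subsequence that converges uniformly for $t\in\RR$ and bounded $(x,u)$.
\end{itemize}

Throughout, $l^*$ is the \emph{smallest} constant allowed in (H3). This convention is implicit in \cite{LLS}, where $\lambda(a,l)<0$ is used for $l<l^*$. It is also necessary: for a larger constant, parts (1) and (2) of Theorem \ref{thm2} follow from the version below, while part (3) would contradict that version of (2).

The only result on free boundary problems that we quote is well-posedness. Problem \eqref{fb} has a unique solution for all $t\ge0$, with $h\in C([0,\infty))\cap C^1((0,\infty))$. The function $u$ is continuous on $\{t\ge0,\ 0\le x\le h(t)\}$, is $C^{1,2}$ up to the lateral boundary for $t>0$, and is positive for $x<h(t)$. See \cite{DuLin}, and see \cite{DDL}, applied to the even reflection, for general reaction terms. Since $u\ge0$, we have $h'\ge0$, so $h_\infty=\lim_{t\to\infty}h(t)\in[h_0,\infty]$ exists.

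\begin{definition}[Spreading and vanishing]
The solution vanishes if $h_\infty<\infty$ and $\|u(t,\cdot)\|_\infty\to0$. It spreads if $h_\infty=\infty$ and $\liminf_{t\to\infty}\min_{[0,R]}u(t,\cdot)>0$ for every $R>0$.
\end{definition}

\subsection{Main results}

The following are Theorems 2.1 and 2.2 of \cite{LLS}.

\begin{theorem}[Almost periodic solutions]\label{thm1}
Under {\rm(H1)--(H5)}, problem \eqref{half} has exactly one positive solution $u^*$ that is almost periodic in $t$. It satisfies $\inf u^*>0$. Every solution $u$ of \eqref{half} whose initial value is bounded, uniformly continuous and has positive infimum satisfies
\[
\lim_{t\to\infty}\ \sup_{x\ge0}|u(t,x)-u^*(t,x)|=0.
\]
If $f$ does not depend on $x$, then $u^*$ is the unique positive almost periodic solution of $\dot u=uf(t,u)$.
\end{theorem}

\begin{theorem}[Spreading-vanishing dichotomy]\label{thm2}
Under {\rm(H1)--(H5)} and \eqref{data}, the solution of \eqref{fb} has the following properties.
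\begin{itemize}
\item[\rm(1)] One of two alternatives holds:
\begin{itemize}
\item[\rm(i)] $h_\infty\le l^*$ and $\|u(t,\cdot)\|_\infty\to0$ as $t\to\infty$;
\item[\rm(ii)] $h_\infty=\infty$ and $u(t,x)-u^*(t,x)\to0$ as $t\to\infty$, locally uniformly in $x\ge0$.
\end{itemize}
\item[\rm(2)] If $h_0\ge l^*$, then $h_\infty=\infty$.
\item[\rm(3)] If $h_0<l^*$, there is $\mu^*\in(0,\infty)$ such that the solution vanishes for $0<\mu\le\mu^*$ and spreads for $\mu>\mu^*$.
\end{itemize}
\end{theorem}

\section{Preliminary}

We replace $f(t,x,u)$ by $f(t,|x|,u)$ and extend solutions evenly. The Neumann condition then disappears, and we deal with classical solutions of
\begin{equation}\label{eq}
u_t=u_{xx}+uf(t,x,u).
\end{equation}
The new $f$ is Lipschitz in $x$ and still satisfies (H5). Indeed, along a subsequence, either $y_n\to\pm\infty$ or $y_n$ converges. In the first case, $|x+y_n|=\pm(x+y_n)$ for bounded $x$ and large $n$. In the second, use (H5) with zero shifts and the Lipschitz bound.

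Take $M$ as in (H1), enlarged if necessary so that it bounds the initial data at hand. Since $M$ is a supersolution, it then bounds the solutions. By (H5), the almost periodic functions $f(\cdot,x,u)$, for $x\in\RR$ and $0\le u\le M$, form a totally bounded set in the sup norm. Passing to finite nets, we see that they are uniformly bounded and have a relatively dense set of common $\epsilon$-periods for each $\epsilon>0$. Fix $A>0$ such that
\[
|f|,\ |f_u|,\ |(uf)_u|\le A\qquad\text{on }\RR^2\times[0,M].
\]

\subsection{Principal Lyapunov exponents}

Let $I$ be a bounded open interval, and let $b(t,x)$ be Lipschitz with $|b|\le A$. Write $U^b_I(t,s)$ for the solution operator of $v_t=v_{xx}+bv$ on $I$ with Dirichlet conditions. Write $S_I(t)$ for the Dirichlet heat semigroup and $G_I(t,x,y)\le(4\pi t)^{-1/2}$ for its kernel. Functions on $I$ are extended by zero. For $w\ge0$,
\begin{equation}\label{heat}
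e^{-A(t-s)}S_I(t-s)w\le U^b_I(t,s)w\le e^{A(t-s)}S_I(t-s)w .
\end{equation}
Define
\[
\Lambda(b,I)=\limsup_{t\to\infty}\frac1t\ln\|U_I^b(t,0)\one_I\|_\infty .
\]
This number is finite and nondecreasing in $I$. By \eqref{heat}, the upper limit may be taken along the integers. For $y\ge0$ we have
\[
\lambda(a,l)=\Lambda(a,(-l,l)),\qquad \tilde\lambda(a(\cdot,\cdot+y),l)=\Lambda(a,(y,y+l)).
\]

Let $\varphi>0$ be the first Dirichlet eigenfunction of $I$. For $t>s$, \eqref{heat} and the Hopf lemma place $U_I^b(t,s)\one_I$ and $U_I^b(t,s)\varphi$ between positive multiples of $\varphi$. By comparison, these functions have upper growth rate $\Lambda(b,I)$ for every $s$. In particular, \emph{$\Lambda$ is invariant under time translations of $b$}. Also, if $X$ is one of the fractional power spaces used in \cite{LLS}, then $\varphi\in X\hookrightarrow L^\infty$, and parabolic smoothing gives
\[
C^{-1}\|U_I^b(t,0)\varphi\|_\infty\le\|U_I^b(t,0)\|_{X\to X}\le C\|U_I^b(t-1,0)\one_I\|_\infty\qquad(t\ge2).
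\]
So Definition \ref{lyap} agrees with the definition in \cite{LLS}.

\begin{lemma}\label{gain}
Let $I,J$ be bounded open intervals with $\bar I\subset J$. There is $\delta>0$, depending only on $I,J,A$, such that
\[
\limsup_{n\to\infty}\frac1n\ln\,\inf_I U^b_J(n,0)\one_I\ \ge\ \Lambda(b,I)+\delta .
\]
In particular, $\Lambda(b,J)\ge\Lambda(b,I)+\delta$.
\end{lemma}

\begin{proof}
We omit the superscript $b$. The function $(G_J-G_I)(1,x,y)$ is continuous on $\bar I\times\bar I$. It is positive there, by the strong maximum principle in the interior and because $G_I=0<G_J$ on the boundary. Let $c>0$ be its minimum.

For $0\le w\in C_c(I)$, the difference $z=U_J(t,s)w-U_I(t,s)w$ is nonnegative, so $z_t\ge z_{xx}-Az$ in $I$. Hence
\[
z\ge e^{-A(t-s)}\big(S_J(t-s)-S_I(t-s)\big)w\qquad\text{in }I,
\]
since the right side solves the corresponding equation and, by \eqref{heat}, lies below $z$ on the parabolic boundary. At $t=s+1$, the right side is at least $ce^{-A}\|w\|_{L^1}$. On the other hand, $\|U_I(s+1,s)w\|_\infty\le e^A\|w\|_{L^1}$. With $\gamma=ce^{-2A}$, we obtain
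\begin{equation}\label{step}
U_J(s+1,s)w\ge U_I(s+1,s)w+\gamma\|U_I(s+1,s)w\|_\infty\qquad\text{on }I.
\end{equation}
By approximation in $L^1$, this holds for all nonnegative $w\in L^\infty(I)$.

Put $w_n=U_I(n,0)\one_I$. The right side of \eqref{step} is at least $(1+\gamma)U_I(s+1,s)w$, so induction gives
\[
U_J(n,0)\one_I\ge(1+\gamma)^{n-1}\big(w_n+\gamma\|w_n\|_\infty\big)\qquad\text{on }I.
\]
Take $\delta=\ln(1+\gamma)$.
\end{proof}

Thus $\lambda(a,l)$ is strictly increasing in $l$, and therefore
\begin{equation}\label{sign}
\lambda(a,l)<0\quad\text{for }0<l<l^*,\qquad \lambda(a,l)>0\quad\text{for }l>l^*.
\end{equation}
Note that $l^*>0$, because $\lambda(a,l)\le A-\pi^2/(4l^2)$.

\subsection{Persistence on bounded intervals}

\begin{lemma}\label{pers}
Let $I,J$ be as in Lemma \ref{gain}, and let $Y\subset\RR$ be such that $\Lambda(a,I+y)\ge0$ for all $y\in Y$. There is $m>0$ with the following property. If $y\in Y$ and $u$ is a positive solution of \eqref{eq} on $[t_0,\infty)\times(\bar J+y)$, then $u(t,\cdot)\ge m$ on $I+y$ for all large $t$. If $u(t_0,\cdot)\ge M$, this holds for all $t\ge t_0+1$.
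\end{lemma}

\begin{proof}
Let $\epsilon=\delta/3$, with $\delta$ from Lemma \ref{gain}. By (H5), the family $\{a(\cdot+s,\cdot+y):s\in\RR,\ y\in Y\}$ contains a finite $\epsilon$-net $b_1,\dots,b_N$ for the sup norm on $\RR\times J$. Since $\Lambda(b_i,I)\ge0$, Lemma \ref{gain} provides integers $n_i\ge1$ with
\[
e^{-2\epsilon n_i}U_J^{b_i}(n_i,0)\one_I\ge2\qquad\text{on }I.
\]
Put $T=\max_i n_i$ and $r_0=e^{-AT}\min\{M,\epsilon/A\}$. We claim that for $s\ge t_0$ and $0<r\le r_0$,
\begin{equation}\label{double}
u(s,\cdot)\ge r\text{ on }I+y\quad\Longrightarrow\quad u(s+n,\cdot)\ge2r\text{ on }I+y\text{ for some }n\in[1,T].
\end{equation}
To see this, choose $b_i$ within $\epsilon$ of $a(\cdot+s,\cdot+y)$, and let $z=re^{-2\epsilon t}U_J^{b_i}(t,0)\one_I$ for $0\le t\le n_i$. Then $0\le z\le\min\{M,\epsilon/A\}$, so
\[
f(s+t,y+x,z)\ge a(s+t,y+x)-Az\ge b_i(t,x)-2\epsilon .
\]
Thus $z$ is a subsolution of the translated equation, and $z\le u(s+\cdot,y+\cdot)$. This proves \eqref{double}.

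Since $u(t_0,\cdot)$ has a positive minimum on $\bar I+y$, finitely many applications of \eqref{double} lead to a time $s_0$ at which $u\ge r_0$ on $I+y$. If $u(t_0,\cdot)\ge M$, take $s_0=t_0$. Further applications give times $s_j$ with the same property and with $1\le s_{j+1}-s_j\le T$.

Each $t\ge s_0+1$ satisfies $1\le t-s_j\le T+1$ for some $j$. As $f\ge-A$ on $[0,M]$, we may compare $u(s_j+\cdot,y+\cdot)$ with $r_0e^{-At}S_J(t)\one_I$. The lemma follows with
\[
m=r_0e^{-A(T+1)}\min_{1\le t\le T+1,\ x\in\bar I}\big(S_J(t)\one_I\big)(x)>0.\qedhere
\]
\end{proof}

\subsection{A contraction estimate for diffusive KPP equations}

\begin{lemma}\label{contr}
Let $\tau\in\RR$ and $\epsilon\ge0$ be such that $g=f(\cdot+\tau,\cdot,\cdot)$ satisfies $|f-g|\le\epsilon$ on $\RR^2\times[0,M]$. On $[t-T,t]\times[-R,R]$, let $u$ solve \eqref{eq} and let $v$ solve \eqref{eq} with $g$ in place of $f$. Suppose that $0<m\le u,v\le M$ there, and put $\sigma=\kappa m^2/M$. Then for $|x|\le R$,
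\[
|u(t,x)-v(t,x)|\le Me^{-\sigma T}+Me^{(A+1)T}\Big(\epsilon+\frac{\cosh x}{\cosh R}\Big).
\]
\end{lemma}

\begin{proof}
Translate time so that the interval is $[0,T]$, and let $\xi(t)=1-(1-m/M)e^{-\sigma t}$. Since $m/M\le\xi\le1$,
\[
\xi'=\sigma(1-\xi)\le\kappa m\,\xi(1-\xi)\le\xi\,[f(t,x,\xi v)-f(t,x,v)].
\]
Hence $(\xi v)_t-(\xi v)_{xx}\le\xi vf(t,x,\xi v)+\epsilon M$. The function $z=\xi v-u$ therefore satisfies
\[
z_t-z_{xx}\le A|z|+\epsilon M,\qquad z(0,\cdot)\le0,\qquad z(t,\pm R)\le M.
\]
The function $Z=Me^{(A+1)t}(\epsilon+\cosh x/\cosh R)$ satisfies the three opposite inequalities, so $z\le Z$. It follows that $v-u=z+(1-\xi)v\le Z+Me^{-\sigma t}$. Now exchange the roles of $(u,f)$ and $(v,g)$.
\end{proof}

\section{Diffusive KPP Equations on the Fixed Unbounded Domain and Proof of Theorem \ref{thm1}}

The following proposition gives Theorem \ref{thm1}, and it also covers the spreading case of Theorem \ref{thm2}.

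\begin{proposition}\label{entire}
Equation \eqref{eq} has a bounded solution $u^*$ on $\RR^2$, even in $x$ and with $\inf u^*>0$, that has the following properties.
\begin{itemize}
\item[\rm(1)] It is almost periodic in $t$, and it is independent of $x$ if $f$ is.
\item[\rm(2)] If $u$ is a bounded solution on $[0,\infty)\times\RR$ with $\inf u(0,\cdot)>0$, then $\|u(t,\cdot)-u^*(t,\cdot)\|_\infty\to0$ exponentially.
\item[\rm(3)] If $u$ is a bounded positive solution on $\{t>0,\ |x|<h(t)\}$, where $h(t)\to\infty$ or $h\equiv\infty$, then $u(t,\cdot)-u^*(t,\cdot)\to0$ locally uniformly.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Restrict $u^*$ to $x\ge0$. Only uniqueness remains to be shown, and uniqueness for the ordinary differential equation is a special case of it. Let $w$ be a positive almost periodic solution, extended evenly.

First, $w$ is bounded. Wherever $z=w-M$ is positive, (H1) gives $z_t-z_{xx}\le-\kappa z^2$. On $(s,\infty)\times(-R,R)$, the function
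\[
Z=\frac1\kappa\Big(\frac1{t-s}+\frac6{(R-x)^2}+\frac6{(R+x)^2}\Big)
\]
satisfies $Z_t-Z_{xx}\ge-\kappa Z^2$ and is infinite on the parabolic boundary. Thus $z\le Z$. Letting $s\to-\infty$ and $R\to\infty$ gives $w\le M$.

By Proposition \ref{entire}(3), the almost periodic function $w(\cdot,x)-u^*(\cdot,x)$ tends to $0$ for each $x$. Hence $w=u^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entire}]
Let $\rho=y^*+L^*+1$ and $I=(-\rho,\rho)$. For $y\ge0$, the interval $I+y$ contains $(y+y^*,y+\rho)$. By (H4) and evenness, $\Lambda(a,I+y)>0$ for every $y\in\RR$. Let $m$ be given by Lemma \ref{pers} with $J=(-\rho-1,\rho+1)$ and $Y=\RR$.

Let $u_n$ be the bounded solution of \eqref{eq} on $[-n,\infty)\times\RR$ with $u_n(-n,\cdot)=M$. By comparison, $0<u_{n+1}\le u_n\le M$. By Lemma \ref{pers}, $u_n\ge m$ for $t\ge1-n$. Interior estimates show that $u^*=\lim u_n$ is a uniformly continuous solution on $\RR^2$, with $m\le u^*\le M$. Like each $u_n$, it is even, and it is independent of $x$ if $f$ is.

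(1) Let $\tau$ be a common $\epsilon$-period of the functions $f(\cdot,x,u)$, $0\le u\le M$. Apply Lemma \ref{contr} to $u^*$ and $u^*(\cdot+\tau,\cdot)$, and let $R\to\infty$. This gives
\[
\sup_{t,x}|u^*(t+\tau,x)-u^*(t,x)|\le Me^{-\sigma T}+M\epsilon e^{(A+1)T}.
\]
Choosing first $T$ and then $\epsilon$ makes the right side as small as we wish. The admissible $\tau$ are relatively dense, so $u^*$ is almost periodic.

In (2) and (3) we enlarge $M$ so that $u\le M$, and adjust $A$ accordingly.

(2) For small $\theta>0$, the subsolution $\theta u^*$ lies below $u$ at $t=0$. Hence $\theta m\le u\le M$ for all $t\ge0$. Apply Lemma \ref{contr} with $\theta m$ in place of $m$, with $\tau=\epsilon=0$ and $T=t$, and let $R\to\infty$.

(3) Fix $R>0$ and cover $[-R,R]$ by finitely many translates of $I$. By Lemma \ref{pers}, $u(t,\cdot)\ge m$ on $[-R,R]$ for all large $t$. For $r\le R$ and $T>0$, Lemma \ref{contr} then gives
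\[
\limsup_{t\to\infty}\ \max_{|x|\le r}|u(t,x)-u^*(t,x)|\le Me^{-\sigma T}+Me^{(A+1)T}\frac{\cosh r}{\cosh R}.
\]
The constants do not depend on $R$. Let $R\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Spreading-Vanishing Dichotomy and Proof of Theorem \ref{thm2}}

Let $(u,h)$ solve \eqref{fb}. For $\psi\in C^2$ with $\psi'(0)=0$, two integrations by parts give
\begin{equation}\label{id}
\frac d{dt}\int_0^{h(t)}u\psi\,dx+\frac1\mu\psi(h(t))h'(t)=\int_0^{h(t)}u\big(\psi''+f(t,x,u)\psi\big)\,dx .
\end{equation}
We need two lemmas. The first is the key inequality.

\begin{lemma}\label{mass}
Let $k=\sqrt{A+1}$. If $h_\infty<\infty$, then for all $t\ge0$,
\[
\mu\int_0^{h(t)}u(t,x)\cosh kx\,dx\le\int_{h(t)}^{h_\infty}\cosh kx\,dx .
\]
\end{lemma}

\begin{proof}
Put
\[
E(t)=\int_0^{h(t)}u\cosh kx\,dx,\qquad D(t)=E(t)-\frac1\mu\int_{h(t)}^{h_\infty}\cosh kx\,dx.
\]
Since $k^2+f\ge1$, identity \eqref{id} gives $D'\ge E\ge D$. So $e^{-t}D(t)$ is nondecreasing. It tends to $0$, because $D$ is bounded. Hence $D\le0$.
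\end{proof}

The second lemma gives both monotonicity and continuity with respect to $\mu$.

\begin{lemma}\label{L1}
Let $(u_i,h_i)$ solve \eqref{fb} with $\mu=\mu_i$, $i=1,2$, and with the same initial data. Then
\[
h_1(t)-h_2(t)\le e^{At}\,(h_1(t)-h_0)\,(1-\mu_2/\mu_1)^+ .
\]
\end{lemma}

\begin{proof}
Extend $u_1,u_2$ by zero, and put
\[
w=u_1-u_2,\qquad P(t)=\int_0^\infty w^+dx+\frac{(h_1-h_2)^+}{\mu_2}.
\]
The function $P$ is continuous, with $P(0)=0$, and is locally Lipschitz for $t>0$. For almost every $t$,
\[
P'=\int_{\{w>0\}}w_t\,dx+\one_{\{h_1>h_2\}}\frac{h_1'-h_2'}{\mu_2}.
\]
On $\{w>0\}$, the reaction terms differ by at most $Aw$. To estimate the diffusion terms, consider a component of $\{w(t,\cdot)>0\}$ with endpoints $\alpha<\beta$. We have $w_x(\alpha+)\ge0\ge w_x(\beta-)$, where the Neumann condition is used if $\alpha=0$. So the diffusion terms have nonpositive integral over this component, unless it contains $h_2$.

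That exception occurs exactly when $h_1>h_2$, and then $\beta=h_1$. Its contribution is
\[
\int_\alpha^{h_1}u_{1,xx}\,dx-\int_\alpha^{h_2}u_{2,xx}\,dx=-\frac{h_1'}{\mu_1}+\frac{h_2'}{\mu_2}-w_x(\alpha+)\le-\frac{h_1'}{\mu_1}+\frac{h_2'}{\mu_2}.
\]
Altogether, $P'\le AP+(1/\mu_2-1/\mu_1)^+h_1'$. Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) If $h_\infty=\infty$, then (ii) is Proposition \ref{entire}(3).

Let $h_\infty<\infty$. By Lemma \ref{mass}, $\int_0^{h(t)}u\,dx\to0$. Since $f\le A$, comparison with the heat flow on the line gives
\[
\|u(t+1,\cdot)\|_\infty\le e^A\int_0^{h(t)}u(t,x)\,dx\longrightarrow0 .
\]
Suppose that $h_\infty>l^*$, and choose $l^*<l<l'<h_\infty$. By \eqref{sign}, Lemma \ref{pers} applies with $I=(-l,l)$, $J=(-l',l')$ and $Y=\{0\}$. It gives $\liminf_{t\to\infty}u(t,0)>0$, a contradiction. So (i) holds.

(2) If $h_\infty<\infty$, then $h_\infty\le l^*$ by (1). Lemma \ref{mass} at $t=0$ then yields
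\begin{equation}\label{nec}
0<\mu\int_0^{h_0}u_0\cosh kx\,dx\le\int_{h_0}^{l^*}\cosh kx\,dx .
\end{equation}
This is impossible when $h_0\ge l^*$.

(3) Write $h_\mu$ for the free boundary, and let
\[
V=\{\mu>0:\ h_\mu(t)\le l^*\text{ for all }t\}.
\]
By (1), the solution vanishes for $\mu\in V$ and spreads otherwise. The set $V$ is bounded by \eqref{nec}; here $k$ does not depend on $\mu$.

To see that $V$ is nonempty, fix $l\in(h_0,l^*)$ and let $v=U^a_{(-l,l)}(t,0)u_0$. By \eqref{sign}, $v$ decays exponentially, so
\[
K=\int_0^{h_0}u_0\,dx+A\int_0^\infty\!\!\int_0^l v\,dx\,dt<\infty .
\]
As long as $h_\mu\le l$, we have $u\le v$, because $f(t,x,u)\le a(t,x)$. During that time, \eqref{id} with $\psi=1$ gives $h_\mu(t)-h_0\le\mu K$. Thus, if $\mu K<l-h_0$, the free boundary never reaches $l$, and $\mu\in V$.

Therefore $\mu^*=\sup V$ lies in $(0,\infty)$. By Lemma \ref{L1}, $h_\mu(t)$ is nondecreasing in $\mu$, so $(0,\mu^*)\subset V$. For $\mu<\mu^*$, the same lemma gives
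\[
h_{\mu^*}(t)\le l^*+e^{At}\,(h_{\mu^*}(t)-h_0)\,(1-\mu/\mu^*).
\]
Letting $\mu\uparrow\mu^*$ with $t$ fixed shows that $\mu^*\in V$. Hence $V=(0,\mu^*]$.
\end{proof}

\section{Remarks}

The proof above covers two points that are not argued in the arXiv version of \cite{LLS}. First, (H4) gives no lower bound on the exponents that is uniform in $y$, so their positivity need not survive a limit of translates. The gain $\delta$ in Lemma \ref{gain} deals with this. Second, we have shown that $\mu^*$ is positive and finite, with the explicit upper bound \eqref{nec}. We also note that (H3) follows from (H4), and that the almost periodicity of $Df$ was not used.

The same argument gives the dichotomy for two fronts $g(t)<h(t)$, where $u=0$ on both fronts, $g'=-\mu u_x(t,g)$ and $h'=-\mu u_x(t,h)$. Do not reflect $f$, and assume (H1), (H2), (H5) and that $\Lambda(a,I)>0$ for every interval $I$ of some fixed length $L^*$. Proposition \ref{entire} holds with the same proof, apart from evenness. It settles the case $h_\infty=-g_\infty=\infty$.

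Otherwise, by symmetry, we may suppose that $h_\infty<\infty$. The proof of Lemma \ref{mass}, with the weight $e^{kx}$, gives
\[
\mu\int_{g(t)}^{h(t)}ue^{kx}\,dx\le\int_{g_\infty}^{g(t)}e^{kx}\,dx+\int_{h(t)}^{h_\infty}e^{kx}\,dx .
\]
The right side is finite and tends to $0$, even if $g_\infty=-\infty$. Lemma \ref{pers} then forces $h_\infty-g_\infty\le L^*$, and $u\to0$ uniformly as before. This recovers \cite[Proposition 6.2(1)]{LLS}.

\end{document}
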